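\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lm}{L_{\min}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\begin{frontmatter}
\title{Sharp symmetrization length for coupled complex Ginzburg--Landau systems with dispersion management and third-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations of a Gaussian reduced model indicate that unequal pulses launched into a dual-core fiber laser become equal after a minimum length, and that this length nearly vanishes at strong coupling. We treat the problem rigorously for the full cubic--quintic Ginzburg--Landau system with a periodic dispersion map and third-order dispersion (TOD). For every asymmetric input, the length has a positive lower bound independent of the real coupling constant $k$. Near any stable single-core pulse, the length needed to reduce the asymmetry by a factor $\epsilon$ is asymptotic to $\ln(1/\epsilon)/\Lambda(k)$ when a Floquet exponent $\Lambda(k)$ is positive. This exponent is continuous in the TOD and has a finite limit as $k\to\infty$. For flat-top pulses at zero average dispersion we prove that symmetrization does occur. With linear loss $\delta$, the length approaches $\delta k^{-2}\ln(1/\epsilon)$ at weak coupling and $(13+5\sqrt{10})(8\delta)^{-1}\ln(1/\epsilon)$ at strong coupling. For weakly dissipative solitons we find the limiting exponent in closed form. It can be negative, so that arbitrarily strong coupling fails to symmetrize a pulse which is stable in each core.
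\end{abstract}
\end{frontmatter}

\section{INTRODUCTION}

The cubic--quintic complex Ginzburg--Landau equation (CGLE) is a standard model of passively mode-locked lasers \cite{AK}. Its linearly coupled versions describe the dual-core lasers proposed by Winful and Walton \cite{WW}. Malomed and Winful found stable pulses when one core is active and the other lossy \cite{MW}. Sigler and Malomed studied the pulses of two cubic--quintic cores numerically \cite{SM}. A review is given in \cite{M}.

The rigorous theory mostly concerns a single core. Kapitula and Sandstede proved stability of pulses near the nonlinear Schr\"odinger (NLS) limit \cite{K,KS}. Pulses without dispersion were found by Thual and Fauve \cite{TF}, explained asymptotically in \cite{MN}, and analysed by de Mottoni and Schatzman \cite{dMS}. Floquet theory for periodically breathing pulses was developed in \cite{Z,SZ}. For coupled systems, strong dissipative coupling is known to force synchronization \cite{Hale}, and local synchronization is governed by transverse exponents \cite{PC}. The coupling between fiber cores, however, is conservative and damps nothing by itself. Such coupling has been analysed for pairs of oscillators \cite{AEK}, and by multiple scales for NLS couplers \cite{Bar}.

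Djob, Kenfact-Jiotsa and Govindarajan \cite{D} asked how long a dispersion-managed dual-core laser must be for asymmetric input pulses to leave it symmetric. They integrated collective-variable equations for two Gaussians at zero average dispersion. They reported a minimum length that falls almost to zero as the coupling grows and that varies chaotically with large TOD. To our knowledge, neither the symmetrization nor a law for its length has been proved for the field equations.

In this paper we prove both, without an ansatz. The resulting law differs from that of the reduced model: the length saturates at strong coupling, and it can be infinite. In Sec.~2 we define the minimum length and show how the dispersion map is handled. In Sec.~3 we give bounds for arbitrary inputs, prove the general law, and evaluate it for flat-top pulses and for solitons. Section~4 contains the conclusions. The Appendix constructs the single-core pulses that we use.

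\section{Theoretical model and analytical techniques}

We write the system of \cite{D} as
\begin{equation}\label{model}
\begin{split}
&\partial_x\Psi_j=\mathcal L\Psi_j+N(\Psi_j)-ik\Psi_{3-j},\qquad j=1,2,\\
&\mathcal L=(\beta+ip(x))\partial_t^2+d(x)\partial_t^3-\delta,\qquad N(\psi)=g|\psi|^2\psi-\mu|\psi|^4\psi .
\end{split}
\end{equation}
Here $x$ is the distance and $t\in\mathbb R$ the retarded time. In the notation of \cite{D}, $\beta=-p_i>0$ is the spectral filtering, $\delta=-\gamma_r$ the linear loss, $g=i(q_r+iq_i)$ and $\mu=i(c_r+ic_i)$. The dispersion $p=p_r$ and the TOD $d=d_r$ are bounded real functions with period $X$, the round-trip length. The coefficient $\gamma_i$ is removed by a phase factor. We set $d_i=0$, since otherwise the gain grows like the cube of the frequency and the problem is ill posed. Except in Theorem~\ref{all}, $k$ is real.

We write $\|\cdot\|$ for the $L^2$ norm and $C,c$ for positive constants. The propagator $S(x,y)$ of $\mathcal L$ is a Fourier multiplier of modulus $e^{-(\beta\xi^2+\delta)(x-y)}$. Hence, over bounded lengths,
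\begin{equation}\label{smooth}
\|S(x,y)\|_{H^j\to H^{j+1}}\le C(x-y)^{-1/2},
\end{equation}
and \eqref{model} is locally well posed in $H^1$. The coupling generates a unitary group that commutes with $S$. All Duhamel--Gronwall estimates over a bounded length are therefore \emph{uniform in $k$}.

\subsection{Supermodes and the minimum length}

Setting $\Psi_{1,2}=e^{-ikx}(a\pm b)$ gives
\begin{equation}\label{ab}
a_x=\mathcal La+\tfrac12[N(a+b)+N(a-b)],\qquad
b_x=(\mathcal L+2ik)b+\tfrac12[N(a+b)-N(a-b)].
\end{equation}
A \emph{pulse} is a nonzero $H^1$ solution of $\Phi_x=\mathcal L\Phi+N(\Phi)$ with $\Phi(x+X)=\Theta\Phi(x)$, where $\Theta$ is a phase rotation combined with a time shift. By \eqref{smooth} it lies in every $H^j$. Linearization at $(a,b)=(\Phi,0)$ yields
\begin{equation}\label{lin}
b_x=(\mathcal L+2ik+V)b+W\bar b,\qquad V=2g|\Phi|^2-3\mu|\Phi|^4,\quad W=(g-2\mu|\Phi|^2)\Phi^2 .
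\end{equation}
Let $U_k(x)$ be the real-linear propagator of \eqref{lin} from $0$ to $x$, and put
\[
M_k=\Theta^{-1}U_k(X),\qquad \Lambda(k)=-X^{-1}\ln(\text{spectral radius of }M_k).
\]
We define $U_\infty,M_\infty,\Lambda_\infty$ in the same way from the complex-linear equation $b_x=(\mathcal L+V)b$.

The operator $M_0$ is the single-core monodromy, and it fixes $i\Phi(0)$ and $\Phi_t(0)$. We call $\Phi$ \emph{stable} if the eigenvalue $1$ of $M_0$ has algebraic multiplicity two and the rest of the spectrum lies in a disc of radius less than one. This is a property of one core only.

We measure asymmetry by $D(x)=\|\Psi_1-\Psi_2\|$. It controls the energies $E_j=\|\Psi_j\|^2$, since $|\sqrt{E_1}-\sqrt{E_2}|\le D$. Let $R(x)$ be the supremum of $D(x)/D(0)$ over all asymmetric inputs within $H^1$ distance $\rho$ of $(\Phi(0),\Phi(0))$, with $R(x)=\infty$ if one of these solutions has ceased to exist. For $0<\epsilon<1$ the \emph{minimum length} is
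\[
\Lm(\epsilon)=\inf\{x_0:\ R(x)\le\epsilon\text{ for all }x\ge x_0\}.
\]

\subsection{Treatment of the dispersion map}

We measure the distance between two lasers by
\[
\sigma=|\beta-\tilde\beta|+|\delta-\tilde\delta|+|g-\tilde g|+|\mu-\tilde\mu|
+\max_{0\le x\le X}\Big(\Big|\int_0^x(p-\tilde p)\Big|+\Big|\int_0^x(d-\tilde d)\Big|\Big).
\]
Only accumulated dispersion enters. A zero-average map with short sections is thus close to $p=0$, even if its local dispersion is large.

\begin{lemma}\label{persist}
A stable pulse persists as a stable pulse for small $\sigma$. As $\sigma\to0$, the operators $M_k$ and $U_k(x)$ converge in norm, uniformly in $k$ and for $x$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Over a length $h\le X$ the two symbols of $S$ differ by at most $C\sigma(1+|\xi|^3)e^{-\beta h\xi^2/2}$. As maps $H^j\to H^{j+1}$, the propagators therefore differ by at most $C\min(h^{-1/2},\sigma h^{-2})$. The integral of this bound over $(0,X)$ tends to zero. By Duhamel and Gronwall, the single-core round-trip map $F$ changes by $o(1)$ as a $C^1$ map from an $H^1$ ball around $\Phi(0)$ into $H^2$.

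Consider $\tilde\Theta^{-1}F(\Phi(0)+w)-\Phi(0)-w=0$, with $w$ in the spectral complement of the two neutral modes. The left side is $C^1$ in $(w,\tilde\Theta)$ with values in $H^1$, because $F$ gains a derivative. Its derivative at $(0,\Theta)$ is invertible by stability, so the solution persists. The same Duhamel estimate applied to \eqref{lin} gives the convergence of $U_k$ and $M_k$. The perturbed $M_0$ has two eigenvalues near $1$, and the symmetries keep both at $1$. The rest of its spectrum stays in a smaller disc.
\end{proof}

\section{Results and discussions}

\subsection{Spatial evolution of arbitrary asymmetric inputs}

\begin{theorem}\label{all}
Let $k$ be complex and $D(0)>0$. Suppose that $|\Psi_j|^2\le I_0$ on $[0,x]$. Put $Q_0=\|\partial_t(\Psi_1-\Psi_2)(0)\|^2/D(0)^2$ and
\[
\Gamma=\max_{0\le I\le I_0}\big(|2gI-3\mu I^2|+|gI-2\mu I^2|\big),\qquad
\Gamma_+=\max_{0\le I\le I_0}\big(\re(2gI-3\mu I^2)+|gI-2\mu I^2|\big).
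\]
Then, for every dispersion map and TOD,
\begin{equation}\label{two}
e^{-(\beta Q_0+\Gamma)x-\Gamma^2x^2/4}\le e^{(\delta+\im k)x}\,\frac{D(x)}{D(0)}\le e^{\Gamma_+x}.
\end{equation}
\end{theorem}

\begin{proof}
The difference $w=\Psi_1-\Psi_2$ obeys $w_x=(\mathcal L+ik)w+f$. The mean value formula gives $|f|\le\Gamma|w|$ and $\re(f\bar w)\le\Gamma_+|w|^2$. With $Q=\|w_t\|^2/D^2$,
\[
(\ln D)'=-\beta Q-\delta-\im k+\re\ip fw/D^2,
\]
which gives the upper bound. For the lower bound we use logarithmic convexity \cite{AN}. Put $y=-w_{tt}-Qw$. Then $y\perp w$, the dispersive terms drop out, and
\[
\tfrac12D^2Q'=\re\ip{w_x}{y}=-\beta\|y\|^2+\re\ip fy\le\Gamma^2D^2/(4\beta).
\]
Thus $\beta Q\le\beta Q_0+\Gamma^2x/2$, and we integrate.
\end{proof}

Only $\im k$ appears in \eqref{two}. For a given input and real $k$, local existence supplies a bound $I_0$ on an interval independent of $k$. The distance needed to reduce $D$ by any given factor is therefore bounded below uniformly in $k$.

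The opposite trend in \cite{D} can be traced to the reduced equations. At equal widths and positions, the amplitude equations in the Appendix of \cite{D} contain $+kv_1$ in $\dot u_1$ and $+ku_1$ in $\dot v_1$, whatever the phases. These terms increase $E_1+E_2$, which real coupling conserves. They are the terms that \eqref{model} gives for in-phase pulses when $k$ is replaced by $ik$. For such dissipative coupling the upper bound in \eqref{two} does give fast symmetrization, as in \cite{Hale}. If $2|\mu|<3\re\mu$ it does so for all inputs, since $\Gamma_+$ then stays bounded as $I_0\to\infty$. For real $k$ a different mechanism is needed.

\subsection{Determining the minimum length}

\begin{theorem}\label{law}
Let $\Phi$ be a stable pulse, for any dispersion map and TOD.

\noindent(a) If $\Lambda(k)\le0$, then $\Lm=\infty$. If $\Lambda(k)>0$ and $\rho$ is small, both fields approach the same pulse exponentially, modulo a common phase and time shift, and
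\[
\Lm(\epsilon)\ge\frac{\ln(1/\epsilon)}{\Lambda(k)}-X,\qquad
\lim_{\epsilon\to0}\frac{\Lm(\epsilon)}{\ln(1/\epsilon)}=\frac1{\Lambda(k)} .
\]
(b) $\Lambda(k)\le\delta$ for all $k$, and $\Lambda(k)\to\Lambda_\infty$ as $|k|\to\infty$.
\end{theorem}

\begin{proof}
(a) Taking $a(0)=\Phi(0)$ and $b(0)\to0$ gives $R(x)\ge\|U_k(x)\|$. Hence $R(mX)\ge\|M_k^m\|\ge e^{-\Lambda mX}$. This proves the first assertion and the lower bound.

Let $\Lambda>0$. Denote by $\mathcal O$ the set of rotations and shifts of $\Phi(0)$, and put $z=\operatorname{dist}_{H^1}(a,\mathcal O)+\|b\|_{H^1}$. After applying a symmetry, $a(0)=\Phi(0)+w$ with $\|w\|_{H^1}\le z$. The first equation in \eqref{ab} has no term linear in $b$. So for fixed $m$, small $z$, $x\le mX$ and $j=0,1$,
\begin{equation}\label{step}
\|\Theta^{-m}a(mX)-\Phi(0)-M_0^mw\|_{H^1}\le Cz^2,\qquad
\|b(x)-U_k(x)b(0)\|_{H^j}\le Cz\|b(0)\|_{H^j},
\end{equation}
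with $C$ independent of $k$. The neutral part of $w$ is tangent to $\mathcal O$ and contributes $O(z^2)$ to the distance. For large $m$, $M_0^m$ is small on the complementary part, and $M_k^m$ is small. By \eqref{smooth} this holds in $H^1$ as well as $L^2$. Once small, $z$ is therefore halved every $m$ round trips.

Since $z\to0$ uniformly over the inputs, we can now iterate the second estimate in \eqref{step} with any $m$. This gives $\limsup_{x\to\infty}x^{-1}\ln R(x)\le(mX)^{-1}\ln\|M_k^m\|$. The right side tends to $-\Lambda$ as $m\to\infty$.

(b) The function $\tilde b=e^{-2ikx}b$ satisfies $\tilde b_x=(\mathcal L+V)\tilde b+e^{-4ikx}W\mathcal C\tilde b$, where $\mathcal C$ is complex conjugation. Writing $U_\infty(x,y)$ for the propagator from $y$ to $x$, put
\[
Y_k(x)=\int_0^xe^{-4iky}\,U_\infty(x,y)W(y)\,\mathcal C\,U_\infty(y,0)\,dy .
\]
The operator multiplying $e^{-4iky}$ is bounded and norm continuous for $0<y<x$. By the Riemann--Lebesgue lemma, $\|Y_k(x)\|\to0$, boundedly. Gronwall's inequality gives
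\begin{equation}\label{avg}
\|e^{-2ikx}U_k(x)-U_\infty(x)\|\le\|Y_k(x)\|+C\int_0^x\|Y_k(y)\|\,dy\to0 .
\end{equation}
No non-resonance condition between $k$ and the map period is needed.

Since $V$ and $W$ vanish as $|t|\to\infty$, \eqref{smooth} shows that $M_k-e^{2ikX}\Theta^{-1}S(X,0)$ is compact (compare \cite{Z}). The same argument applies to $M_\infty$. All these operators thus have essential spectral radius $e^{-\delta X}$, and $\Lambda\le\delta$. The spectral radius is norm continuous within this class. Indeed, it is always upper semicontinuous, and above the essential radius it is attained at an isolated eigenvalue, which persists. Along any sequence with $|k|\to\infty$ and $e^{2ikX}\to e^{i\vartheta}$, \eqref{avg} gives $M_k\to e^{i\vartheta}M_\infty$. As $M_\infty$ is complex linear, this limit has the spectral radius of $M_\infty$.
\end{proof}

It remains to find the sign and size of $\Lambda$ for actual pulses.

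\subsubsection{Influence of the coupling at zero average dispersion}

Flat-top pulses occur near the Maxwell point, where $p=d=0$, $g$ and $\mu$ are positive, and $16\delta\mu=3g^2$. We measure $x$ in units of $1/\delta$ and rescale $t$ and $\Psi_j$, so that this point is $(\beta,\delta,g,\mu)=(1,1,4,3)$. There a single core has the stationary front
\[
K=\sqrt s,\qquad s(t)=(1+e^{-2t})^{-1},\qquad K'=(1-s)K .
\]
The next theorem is our main result. It assumes nothing about existence or stability of pulses.

\begin{theorem}\label{flat}
Fix $X>0$ and $\epsilon,\eta\in(0,1)$. There are $0<k_1<k_2$ such that, for every $k_0\in(0,k_1)$, the following holds on a nonempty $\sigma$-open set of lasers near the Maxwell point. The laser has a stable pulse with $\Lambda(k)>0$ for all $|k|\ge k_0$. For all small $\rho$, with smallness independent of $k$,
\begin{align}
C^{-1}(1+k^{-2})\ln(1/\epsilon)\le\Lm(\epsilon)&\le C(1+k^{-2})\ln(4/\epsilon), && |k|\ge k_0,\label{f1}\\
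\Big|\frac{k^2\Lm(\epsilon)}{\ln(1/\epsilon)}-1\Big|&\le\eta, && k_0\le|k|\le k_1,\label{f2}\\
\Big|\frac{\Lm(\epsilon)}{\ln(1/\epsilon)}-\frac{13+5\sqrt{10}}8\Big|&\le\eta, && |k|\ge k_2,\label{f3}
\end{align}
where $C$ is an absolute constant. The set contains lasers with nonzero Kerr nonlinearity, nonzero TOD and zero-average maps of any prescribed local dispersion.
\end{theorem}

We first solve the problem for the front. With $\Phi=K$ and $b=u+iv$, Eq.~\eqref{lin} becomes
\begin{equation}\label{uv}
\begin{split}
&u_x=-Au-2kv,\qquad A=-\partial_t^2+1-12s+15s^2,\\
&v_x=-Bv+2ku,\qquad B=-\partial_t^2+1-4s+3s^2 .
\end{split}
\end{equation}
Since $AK'=0$ and $BK=0$ with $K,K'>0$, both operators are nonnegative. The norm $n_k(x)$ of the propagator of \eqref{uv} is therefore nonincreasing. Both $A$ and $B$ have $0$ in their spectrum, so $n_0=1$. Decay arises because the coupling rotates the undamped directions of each operator into damped directions of the other.

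\begin{lemma}\label{front}
Let $\Lambda_*=8/(13+5\sqrt{10})$. For $x>0$,
\[
e^{-\min(1,2k^2)x}\le n_k(x)\le2e^{-ck^2x/(1+k^2)},\qquad
\lim_{k\to0}n_k(x/k^2)=e^{-x},\qquad \lim_{|k|\to\infty}n_k(x)=e^{-\Lambda_*x}.
\]
\end{lemma}

\begin{proof}
\emph{Strong coupling.} The proof of \eqref{avg} applies to bounded stationary $V,W$. Hence $n_k(x)\to\|e^{-xH}\|$, where
\[
H=\tfrac12(A+B)=-\partial_t^2+(1-s)+2s-9s(1-s).
\]
This is a Rosen--Morse operator. For $w=s^m(1-s)^l$,
\[
w''/w=4m^2(1-s)+4l^2s-4(m+l)(m+l+1)s(1-s).
\]
Thus $Hw=(1-4m^2)w$ if $m+l=(\sqrt{10}-1)/2$ and $l^2-m^2=1/4$. These conditions give $m=(4\sqrt{10}-5)/18$ and $l=(5\sqrt{10}-4)/18$. The function $w$ is positive and square integrable, so it is the ground state. Its eigenvalue is $(40\sqrt{10}-104)/81=\Lambda_*$.

\emph{Lower bounds.} Slowly varying functions supported far to the left show that $-1\pm2ik$ are approximate eigenvalues of \eqref{uv}. Far to the right, the potentials of $A$ and $B$ tend to $4$ and $0$. For $|k|\le1$ this gives the approximate eigenvalue $-2+2\sqrt{1-k^2}\ge-2k^2$. The lower bound follows, and so does $\liminf_{k\to0}n_k(x/k^2)\ge e^{-x}$.

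\emph{All couplings.} We add a cross term to the norm, as in hypocoercivity theory \cite{V}. For a bounded Lipschitz function $G(t)$ let $\mathcal E=\frac12\|b\|^2+\ip{Gu}v$. Then $|2\mathcal E-\|b\|^2|\le\|G\|_\infty\|b\|^2$. With $\mathcal A=\ip{Au}u+\ip{Bv}v$,
\begin{equation}\label{E}
\mathcal E'=-\mathcal A+2k\big(\ip{Gu}u-\ip{Gv}v\big)-\ip{Au}{Gv}-\ip{Bv}{Gu}.
\end{equation}
Take $G=\theta\Delta/(2k)$, where $\Delta=(A-B)/2=6s^2-4s$ and $0<\theta\le1/2$. The quantity $\mathcal H=\ip{Hu}u+\ip{Hv}v\ge\Lambda_*\|b\|^2$ is equivalent to $\|b\|_{H^1}^2$. We have $A-\theta\Delta=(1-\theta)A+\theta H$ and $B+\theta\Delta=(1-\theta)B+\theta H$. The Cauchy--Schwarz inequality for the forms of $A$ and $B$ then gives
\[
\mathcal E'\le-(1-\theta)\mathcal A-\theta\mathcal H+C\frac\theta{|k|}\sqrt{\mathcal A\mathcal H}
\le-\theta\Big(1-\frac{C^2\theta}{2k^2}\Big)\mathcal H .
\]
Choose $\theta=c_0k^2/(1+k^2)$ with $c_0$ small. Then $\|G\|_\infty\le1/2$ and $\mathcal E'\le-\theta\Lambda_*\|b\|^2/2$. This proves the upper bound.

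\emph{Weak coupling.} Fix $0<\tau<1/4$, let $\lambda=1/(4-4\tau)$, and take $G=kf$. Young's inequality in \eqref{E} gives
\begin{equation}\label{weak}
\begin{split}
&\mathcal E'\le-\tau\mathcal A+k^2(P_1[u]+P_2[v]),\\
&P_1[u]=2\ip{fu}u+\lambda\ip{Bfu}{fu},\qquad P_2[v]=-2\ip{fv}v+\lambda\ip{Afv}{fv}.
\end{split}
\end{equation}
Let $\zeta$ fall linearly from $1$ to $0$ on $[0,Z]$, and let $\chi$ rise linearly from $0$ to $1$ on $[Z,Z+1]$. Both are constant outside these intervals. Put $f=\chi-\zeta/(1-s)$, so that $fK'=\chi K'-\zeta K$. As $Z\to\infty$,
\[
\|\chi K'\|_{H^1}\to0,\qquad \ip{B\zeta K}{\zeta K}=\int K^2\zeta'^2\le1/Z,\qquad \ip{\zeta K}{K'}\to\tfrac12 .
\]
Hence $P_1[K']\to-1=-4\|K'\|^2$. Fix $Z$ with $P_1[K']\le-3\|K'\|^2$. Zero is a simple isolated eigenvalue of $A$, so the part $u_\perp$ of $u$ orthogonal to $K'$ satisfies $\|u_\perp\|_{H^1}^2\le C\ip{Au}u$. Since the form $P_1$ is bounded on $H^1$,
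\[
P_1[u]\le-\|u\|^2+C\ip{Au}u .
\]

Next, $\ip{Bv}v=\|v'-(1-s)v\|^2$. Pairing $v'-(1-s)v$ with $v$ gives $\int(1-s)v^2\le\ip{Bv}v^{1/2}\|v\|$. Also $\|v'\|^2\le2\ip{Bv}v+2\int(1-s)v^2$. The functions $f-1$, $f'$ and $(1-12s+15s^2)-4$ are all $O(1-s)$. Therefore
\[
P_2[v]\le(4\lambda-2)\|v\|^2+C\Big(\|v'\|^2+\int(1-s)v^2\Big)\le-(1-3\tau)\|v\|^2+C_\tau\ip{Bv}v .
\]
For small $k$, \eqref{weak} now gives $\mathcal E'\le-(1-3\tau)k^2\|b\|^2$, while $\|G\|_\infty=O(k)$. Hence $\limsup_{k\to0}n_k(x/k^2)\le e^{-(1-3\tau)x}$, and we let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
Lemma~\ref{pulses} in the Appendix provides lasers with $p=d=0$ that tend to the Maxwell point. They carry stable pulses $e^{i\omega x}\varphi(t)$ with $\omega\to0$ and $\sup_t|\varphi-K(T-|t|)|\to0$, where $T\to\infty$. We claim that along this sequence
\begin{equation}\label{transfer}
\sup_{k\in\mathbb R,\ 0\le x\le x_1}\big|\,\|U_k(x)\|-n_k(x)\big|\to0\qquad\text{for each }x_1 .
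\end{equation}
Both norms are $1+O(x)$ uniformly, so it suffices to take $x\in[x_0,x_1]$ with $x_0>0$. We remove the factor $e^{i\omega x}$ from $b$.

Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ for $t\ge T/2$, $\chi_2=0$ for $t\le-T/2$, and first and second derivatives $O(1/T)$. If $b$ solves \eqref{lin}, then $\chi_1b$ and $\chi_2b$ solve \eqref{uv} for the fronts $K(T+t)$ and $K(T-t)$, up to a forcing term. By \eqref{smooth} its norm is $o(1)x^{-1/2}\|b(0)\|$, uniformly in $k$. Thus
\[
\|\chi_jb(x)\|\le n_k(x)\|\chi_jb(0)\|+o(1)\|b(0)\| .
\]
Adding squares gives $\|U_k(x)\|\le n_k(x)+o(1)$.

Conversely, by \eqref{avg} the front propagators with $k\in\mathbb R$ and $x\in[x_0,x_1]$ form a norm-precompact family. Finitely many inputs therefore almost attain all the norms $n_k(x)$, and the corresponding solutions range over a precompact subset of $L^2$. Place these inputs at the left edge of the pulse. Seen from that edge, the coefficients of \eqref{lin} converge to those of \eqref{uv}, boundedly and locally uniformly. By Duhamel's formula the solutions converge uniformly in $k$. This proves \eqref{transfer}.

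Let $\ell_k(\epsilon)=\inf\{x:n_k(x)\le\epsilon\}$. By Lemma~\ref{front}, $k^2\ell_k(\epsilon)\to\ln(1/\epsilon)$ as $k\to0$, and $\ell_k(\epsilon)\to\Lambda_*^{-1}\ln(1/\epsilon)$ as $|k|\to\infty$. We can thus choose a small $\epsilon'$, and then $k_1,k_2$, so that both numbers $\ell_k(\epsilon\pm\epsilon')$ satisfy \eqref{f1}--\eqref{f3}. Given $k_0$, choose a multiple $x_1$ of $X$ with $n_k(x_1)\le\epsilon'/4$ for $|k|\ge k_0$.

By \eqref{transfer} and Lemma~\ref{persist}, a whole $\sigma$-neighbourhood of one laser of the sequence has stable pulses with $|\,\|U_k(x)\|-n_k(x)|\le\epsilon'/4$ on $[0,x_1]$. In particular $\|U_k(x_1)\|\le\epsilon'/2$. So $\Lambda(k)>0$, and the proof of Theorem~\ref{law}(a) is uniform in $|k|\ge k_0$. Applying \eqref{step} on successive intervals of length $x_1$ gives, for small $\rho$,
\[
|R(x)-n_k(x)|\le\epsilon'\qquad(x\ge0,\ |k|\ge k_0).
\]
Hence $\ell_k(\epsilon+\epsilon')\le\Lm(\epsilon)\le\ell_k(\epsilon-\epsilon')$. The last assertion of the theorem follows from Lemma~\ref{pulses} and the definition of $\sigma$, on taking short map sections.
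\end{proof}

In the original units, the two limiting laws are
\[
\Lm\simeq\frac{\delta}{k^2}\ln\frac1\epsilon\quad(|k|\ll\delta),\qquad
\Lm\simeq\frac{13+5\sqrt{10}}{8\delta}\ln\frac1\epsilon\quad(|k|\gg\delta).
\]
The first is set by the plateau of the pulse and the second by its edges. Neither involves the filter bandwidth. For $\epsilon=10^{-6}$ the saturated length is about $49.8/\delta$.

\subsubsection{Influence of filtering and nonlinear loss at anomalous dispersion}

We now take dispersion and Kerr nonlinearity of order one and weak dissipation:
\[
p=1,\quad d=0,\quad (\beta,\delta,\mu)=h(\beta_0,\delta_0,\mu_0),\quad g=2i+hg_h,\qquad \beta_0,\delta_0,\mu_0>0 .
\]
We use the following result of \cite{K,KS}, stated in our normalization. For small $h>0$ there is a real $g_h\to g_0=\beta_0/2+3\delta_0/2+4\mu_0/5$ for which one core has a pulse $e^{ix}\varphi_h(t)$, with $\varphi_h\to\sech t$ uniformly as $h\to0$. This pulse is stable if $\delta_0<8\mu_0/15$.

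\begin{theorem}\label{sol}
As $h\to0$, $\Lambda_\infty/h\to\min(\delta_0,\Lambda_e,\Lambda_o)$. Here $\Lambda_e$ and $\Lambda_o$ are the values of
\begin{equation}\label{rate}
\delta_0-\beta_0\kappa^2+\frac{2\kappa}{\sqrt{17}}\Big[4\beta_0-2g_0+\frac{6(3+\kappa^2)}{13}\mu_0\Big]
\end{equation}
at $\kappa=(\sqrt{17}-1)/2$ and $\kappa=(\sqrt{17}-3)/2$, respectively. To three decimals,
\[
\Lambda_e=0.689\mu_0-0.166\beta_0-1.272\delta_0,\qquad \Lambda_o=0.502\beta_0+0.183\delta_0-0.019\mu_0 .
\]
\end{theorem}

\begin{proof}
The operator $\mathcal L+V$ is sectorial and independent of $x$, so $-\Lambda_\infty$ is its spectral bound. Its essential spectrum reaches $\re\lambda=-h\delta_0$. A normalized eigenfunction $w$ with eigenvalue $\lambda$ satisfies
\begin{equation}\label{ray}
-\re\lambda/h=\delta_0+\beta_0\|w'\|^2-\int\big(2g_h|\varphi_h|^2-3\mu_0|\varphi_h|^4\big)|w|^2 .
\end{equation}
Suppose that this stays below a constant smaller than $\delta_0$ as $h\to0$. Then $w$ is bounded in $H^1$, $\lambda$ is bounded, and $\int\sech^2t\,|w|^2$ stays away from zero. Any weak limit of $w$ is therefore an eigenfunction of $\partial_t^2+4\sech^2t$.

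This P\"oschl--Teller operator, which also governs the internal modes in \cite{Bar}, has exactly two eigenvalues $\kappa^2$, with $\kappa$ as stated. Both are simple and isolated. By norm-resolvent convergence, each $i\kappa^2$ continues to exactly one eigenvalue of $\mathcal L+V$, and the eigenfunction converges in $H^2$.

It remains to evaluate \eqref{ray} in the limit. Let $y_j=\int\sech^{2j}t\;w^2$. Differentiating $\kappa^2$ with respect to the depth of the well gives $y_1=2\kappa/\sqrt{17}$. The eigenvalue equation gives $\|w'\|^2=4y_1-\kappa^2$. With $P=\kappa^2-4\sech^2t$ we have $(w^2)'''=4P(w^2)'+2P'w^2$. Multiplying by $\tanh t$ and integrating gives $13y_2=(6+2\kappa^2)y_1$. Substitution yields \eqref{rate}.
\end{proof}

Take a stable soliton with $h$ small, and then $|k|$ large. By Theorems~\ref{law} and \ref{sol}, the laser symmetrizes if $\Lambda_e$ and $\Lambda_o$ are positive, whereas $\Lm=\infty$ if either is negative. Both cases occur: $(\beta_0,\delta_0,\mu_0)=(1,0.1,1)$ symmetrizes and $(5,0.1,1)$ does not. Strong coupling always fails in this regime when $\beta_0\ge4.16\,\mu_0$.

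\subsubsection{Influence of the third-order dispersion}

\begin{corollary}
Along any branch of stable pulses, $\Lambda(k)$ and $\Lambda_\infty$ are continuous functions of the dispersion map and the TOD in the distance $\sigma$. The mirror image of a pulse is a pulse for the opposite TOD and has the same exponents.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{persist}, whose proof also covers $M_\infty$, with the continuity of the spectral radius shown in Theorem~\ref{law}(b). The reflection $t\to-t$ changes $d$ into $-d$ and conjugates the monodromy operators.
\end{proof}

Both outcomes of Theorem~\ref{sol} therefore survive weak TOD and rapid dispersion management. Moreover, while the pulse is stable and $\Lambda>0$, the coefficient $1/\Lambda$ of the length cannot jump as the TOD varies. The test $|E_2/E_1-1|<\epsilon$ used in \cite{D} is more fragile, because $E_1-E_2=4\re\ip ab$ can pass through zero long before $b$ is small. This may contribute to the irregular curve reported there, although we have not proved that it does.

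\section{Conclusions}

We have determined the symmetrization length of a dual-core laser from the full coupled CGLEs. Conservative coupling does symmetrize flat-top pulses at zero average dispersion. The length is of order $(\delta^{-1}+\delta k^{-2})\ln(1/\epsilon)$, and its constants are exact in both coupling limits. The length does not tend to zero at strong coupling, and for strongly filtered solitons it is infinite there.

Theorem~\ref{all} holds for inputs of any size. The other results concern inputs near a symmetric pulse, and the closed formulas hold near the Maxwell point or the NLS limit. The size of the basin of the symmetric state under real coupling remains open.

\appendix
\section{Stable flat-top pulses in one core}

These are the pulses of \cite{TF,MN,dMS}, and we do not claim their existence as new. We include a short proof of the precise statement that we need. The parametrization by width and the differentiation in the last step follow \cite{dMS}.

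\begin{lemma}\label{pulses}
For large $n$ and $\alpha=e^{-n}$ there are $T\in[n,2n]$ and real $\nu,\omega$ such that the core with $(\beta,\delta,g,\mu)=(1,1-\nu,4+4i\alpha,3)$ and $p=d=0$ has a stable pulse $e^{i\omega x}\varphi(t)$. As $n\to\infty$, the quantities $\nu$, $\omega$ and $\sup_t|\varphi-K(T-|t|)|$ tend to zero.
\end{lemma}

\begin{proof}
We must solve
\begin{equation}\label{ode}
\varphi''-(1-\nu+i\omega)\varphi+4(1+i\alpha)|\varphi|^2\varphi-3|\varphi|^4\varphi=0 .
\end{equation}
We write $O_*$ for bounds that hold up to a fixed power of $n$, uniformly for $T\in[n,2n]$.

\emph{Real pulses.} For $\alpha=\omega=0$ and $\nu=\nu_0=4e^{-4T}$, a positive solution $r$ is given by
\[
r^2=I=\frac{1-\nu_0}{1+\sqrt{\nu_0}\cosh(2\sqrt{1-\nu_0}\,t)} .
\]
This formula shows that $r-K(T-|t|)\to0$ uniformly and $\partial_Tr-K'(T-|t|)\to0$ in $L^2$. Let $A_T,B_T$ be the operators in \eqref{uv} with $I$ in place of $s$.

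Localization with $\chi_1,\chi_2$ shows that $A_T\ge c$ on a subspace of codimension two. The functions $K'(T+t)\pm K'(T-t)$ are approximate null vectors. So $A_T$ has exactly two eigenvalues below a fixed $c>0$, and both tend to zero. The odd eigenfunction is $r'$, with eigenvalue $0$. The normalized even one, $e>0$, satisfies $\|e-\sqrt2K'(T-|t|)\|\to0$. Thus $\ip er\ge c$ and $\ip e{\partial_Tr}\ge c$. The identity $A_T\partial_Tr=-4\nu_0r$ shows that the eigenvalue of $e$ is $O_*(\nu_0)$.

Next, $B_Tr=0$ and $\ip{B_Trw}{rw}=\int Iw'^2$. For $t\ge0$ we have $m(t):=\int_t^\infty I\le CT\,I(t)$. If $w(0)=0$, then $\int_0^\infty Iw^2=2\int_0^\infty mww'$, and so $\int_0^\infty Iw^2\le CT^2\int_0^\infty Iw'^2$. The same holds for $t\le0$. Hence $B_T\ge cT^{-2}$ on $r^\perp$.

\emph{Continuation.} Seek an even solution $\varphi=r+u+iv$ with $u\perp e$ and $v\perp r$. Equation \eqref{ode} becomes
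\[
A_Tu-(\nu-\nu_0)r=\re\mathcal R,\qquad B_Tv+\omega r=4\alpha r^3+\im\mathcal R,
\]
where $\mathcal R$ is at least quadratic in $(u,v,\nu-\nu_0,\omega,\alpha)$. By the spectral bounds, the left side has an inverse of norm $O_*(1)$ from even $L^2$ functions to $(u,v,\nu-\nu_0,\omega)\in H^2\times H^2\times\mathbb R^2$. The contraction principle gives a solution that is smooth in $T$. This solution and its $T$-derivative are $O_*(\alpha)$. Substituting back gives
\[
u=O_*(\alpha^2),\qquad (v,\omega)=\alpha(v_1,\omega_1)+O_*(\alpha^2),\qquad B_Tv_1+\omega_1r=4r^3 .
\]

\emph{Dependence of $\nu$ on $T$.} Multiply \eqref{ode} by $\bar\varphi'$, take real parts and integrate over $t>0$. With $I_c=|\varphi(0)|^2=1+O_*(\alpha^2)$,
\[
\nu=(1-I_c)^2+\frac2{I_c}\int_0^\infty(4\alpha|\varphi|^2-\omega)\im(\bar\varphi\varphi')\,dt=\alpha^2J(T)+O_*(\alpha^3).
\]
Here $J=2\int_0^\infty(4I-\omega_1)j\,dt$ and $j=rv_1'-r'v_1$. Since $j'=(\omega_1-4I)I$ and $j(0)=j(\infty)=0$, integration by parts gives $J=\int_0^{I(0)}(j/I)^2\,dI$. The same relations give $\omega_1=4(1-\iota)$, where $\iota=\int I(1-I)\big/\int I\sim1/(2T)$.

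Using $I'=-2I\sqrt{(1-I)^2-\nu_0}$ for $t>0$, we find
\[
\frac jI=-2+4\iota\,\frac mI+O(\sqrt{\nu_0}),\qquad
m=\int_0^I\frac{dy}{2\sqrt{(1-y)^2-\nu_0}}\le-\frac12\ln\Big(1-\frac I{I(0)}\Big).
\]
Thus $\int(m/I)^2dI$ is bounded. By dominated convergence, $\int(m/I)\,dI\to-\int_0^1\ln(1-y)\,dy/(2y)=\pi^2/12$. Therefore
\[
J(T)=4-\frac{2\pi^2/3+o(1)}T .
\]
It follows that $\nu(2n)>\nu(n)$. By the mean value theorem we can fix $T\in[n,2n]$ with $d\nu/dT>0$.

\emph{Stability.} The linearization $\mathcal D$ of \eqref{ode} equals $-\operatorname{diag}(A_T,B_T)$ plus a bounded operator of norm $O_*(\alpha)$. It therefore has three eigenvalues of size $O_*(\alpha)$, counted with multiplicity, and the rest of its spectrum lies in $\re\lambda\le-cT^{-2}$. The odd eigenvalue is $0$, with eigenfunction $\varphi'$.

The even spectral projection is $O_*(\alpha)$-close to the orthogonal projection onto the span of $e$ and $ir$. Its range contains the null vector $i\varphi$. The remaining eigenvalue $\lambda_1$ is that of $\mathcal D$ on this range modulo $i\varphi$, and is real. Hence there is a real functional $e^*=\ip e{\re(\cdot)}+O_*(\alpha)$ with $e^*(i\varphi)=0$ and $e^*\mathcal D=\lambda_1e^*$. Differentiating \eqref{ode} in $T$ and applying $e^*$ gives
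\[
\lambda_1\,e^*(\partial_T\varphi)=-\frac{d\nu}{dT}\,e^*(\varphi).
\]
Both $e^*(\partial_T\varphi)$ and $e^*(\varphi)$ are positive for large $n$, so $\lambda_1<0$. Since $\mathcal D$ is sectorial and $M_0=e^{X\mathcal D}$, the pulse is stable.
\end{proof}

\end{document}
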